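\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}

\def\bb{\mathbb}
\def\R{\mathcal R}
\def\F{\mathbb F}
\def\T{\mathbb T}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\comb}{\mathrm{comb}}

\begin{document}

\title[Commuting permutations and commuting unitaries]{Commuting permutations do not approximate commuting unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\F_2\times\F_2$ has a unitary representation that is not weakly contained in any permutation representation, finite or infinite. For finite permutation representations, this statement is equivalent to the failure of the Connes Embedding Problem. We prove that if the left and right actions of the unitary group of a II$_1$ factor can be approximated by commuting permutations of arbitrary sets, then the factor is already Connes embeddable. Thus the inequalities valid for commuting permutations axiomatize the universal theory of the hyperfinite II$_1$ factor, and they cannot be effectively enumerated.
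\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F_2$ is the free group of rank two and $\R$ is the hyperfinite II$_1$ factor. Our goal is the following theorem.

\begin{thm*}
The group $\F_2\times\F_2$ has a unitary representation that is not weakly contained in $\ell^2(Y)$ for any set $Y$ on which $\F_2\times\F_2$ acts.
\end{thm*}

Informally, two parties who each hold a pair of unitaries, those of one party commuting with those of the other, can produce statistics that cannot be imitated by permutations. This remains so however large the permuted set is and whichever state is used.

The theorem strengthens the negative solution of the \textbf{Connes Embedding Problem} (CEP), which asked whether all II$_1$ factors embed into ultrapowers of $\R$. By work of Kirchberg \cite{K} and of Lubotzky and Shalom \cite{LS}, CEP is equivalent to the assertion that the actions of $\F_2\times\F_2$ on \emph{finite} sets weakly contain all of its unitary representations. CEP was refuted in \cite{MIP}. Later counterexamples come from equivalence relations \cite{Man}, following the refutation of the Aldous--Lyons conjecture \cite{AL1,AL2}, and from groups \cite{ALT}. Both kinds are given by commuting permutations, namely the left and right translations of a group or of an equivalence relation. So infinite permutations do strictly more than finite ones, and one might hope to rescue Kirchberg's form of CEP by dropping the word ``finite.'' We show that this is impossible, even if equivalence relations and matrix-valued cocycles are also allowed. We call the resulting representations \emph{combinatorial}; they are defined in Section 2.

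The theorem is deduced in Section 3 from a criterion for embeddability, which is our main result.

\begin{thm*}
Let $M$ be a separable II$_1$ factor and let a countable free group $\F$ map onto a dense subgroup of $U(M)$. Then $M$ embeds into an ultrapower of $\R$ if and only if the left-right representation of $\F\times\F$ on $L^2(M)$ is weakly contained in the combinatorial representations.
\end{thm*}

The proof takes absolute values of the approximating vectors. A logarithmic Sobolev inequality on the tori of $U(M)$ shows that these absolute values are essentially dominated by almost invariant vectors, which are then used to separate the two parties. The failure of CEP is not needed for this criterion. It is needed to deduce the first theorem, and we do not reprove it.

In Section 4, we translate the criterion into continuous logic and combine it with the theorem of Goldbring and Hart \cite{GH} that the universal theory of $\R$ has no effective axiomatization.

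\begin{thm*}
Among II$_1$ factors, the universal theory of $\R$ is axiomatized by the norm inequalities that hold in all permutation representations of $\F\times\F$. No algorithm enumerates these inequalities.
\end{thm*}

Section 5 concerns other groups. It shows that weak limits of Mackey's induced representations can miss part of the unitary dual.

\begin{thm*}
Every countable group containing $\F_2\times\F_2$, for example $\mathrm{SL}_n(\bb Z)$ for $n\geq4$, has a unitary representation that is not weakly contained in the representations induced from finite-dimensional representations of its subgroups. So does some hyperbolic group.
\end{thm*}

Section 6 gives a consequence for measure-preserving actions. The last section explains where the method stops. We would have liked to decide whether every II$_1$ factor embeds into an ultrapower of a group von Neumann algebra, and we have not done so. Our results exclude only those approximations in which the unitaries are represented by monomial matrices.

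We use \cite{BO} as a reference for tensor norms, \cite{BHV} for weak containment and property (T), and \cite{GH} for computability in continuous logic.

\section{A little representation theory}

All groups denoted by $G$ are countable, and $\F$ is the free group on countably infinitely many generators. A tracial von Neumann algebra is \textbf{embeddable} if it has a trace-preserving embedding into an ultrapower of $\R$. A representation $\sigma$ of $G$ is \textbf{weakly contained} in a class $\mathcal C$ of representations if $\|\sigma(x)\|\leq\sup_{\pi\in\mathcal C}\|\pi(x)\|$ for all $x\in\bb C[G]$.

Suppose that $G_1\times G_2$ acts by measure-preserving transformations on a standard $\sigma$-finite measure space $(Y,\mu)$. We write $[y]$ for the $G_2$-orbit of $y$. For a measurable function $h\geq0$ we set
\[
Sh(y)=\sum_{z\in[y]}h(z).
\]

\begin{defn}
Assume that $Sh$ is finite almost everywhere whenever $h\geq 0$ is integrable. Let $d\geq1$ and let $c:(G_1\times G_2)\times Y\to U(d)$ be a measurable cocycle. The representation of $G_1\times G_2$ on $L^2(Y;\bb C^d)$ given by
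\[
(\pi(g)\xi)(gy)=c(g,y)\xi(y)
\]
is called a \textbf{combinatorial representation}.
\end{defn}

\begin{examples}\label{examples}
\
\begin{enumerate}
\item The assumption on $S$ is automatic when $\mu$ is counting measure on a countable set. Hence transitive permutation representations are combinatorial. More generally, so is every representation induced from a finite-dimensional representation of a subgroup.
\item Let $Y$ be a countable probability-measure-preserving equivalence relation, with its usual measure. Let $G_1$ and $G_2$ act on the first and second coordinates through homomorphisms into the full group. The assumption holds because the integral of $h$ is the integral over $x$ of $\sum_z h(x,z)$.
\item The restriction of a combinatorial representation to a subgroup $H_1\times H_2$ is combinatorial, since the orbits only become smaller.
\end{enumerate}
\end{examples}

Some assumption on $S$ is necessary for our results, since every representation is contained in the Koopman representation of its Gaussian action.

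For $x\in\bb C[G_1\times G_2]$, let $\|x\|_\perm$ and $\|x\|_\comb$ be the suprema of $\|\pi(x)\|$ over the permutation representations and the combinatorial representations, respectively. Let $\|x\|_{\min}$ and $\|x\|_{\max}$ be the norms of $x$ in the minimal and maximal tensor products of $C^*(G_1)$ and $C^*(G_2)$. A representation or functional is \textbf{min-continuous} if it is bounded for $\|\cdot\|_{\min}$.

Lubotzky and Shalom \cite{LS} proved that every representation of a finitely generated free group is weakly contained in its finite permutation representations. Taking products of finite sets, we see that when $G_1$ and $G_2$ are free,
\begin{equation}\label{chain}
\|x\|_{\min}\leq\|x\|_\perm\leq\|x\|_\comb\leq\|x\|_{\max}.
\end{equation}
(For infinite rank, retract onto the finitely many generators occurring in $x$.)

Let $(M,\tau)$ be a tracial von Neumann algebra and let $\theta:\F\to U(M)$ be a homomorphism whose image generates $M$. Define a representation of $\F\times\F$ on $L^2(M)$, and the state given by its cyclic vector $1$, by
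\[
\lambda_\theta(a,b)x=\theta(a)x\theta(b)^*,\qquad \varphi_\theta(a,b)=\tau(\theta(a)\theta(b)^*).
\]
Since $1$ is cyclic, $\lambda_\theta$ is bounded by a given C*-norm if and only if $\varphi_\theta$ is. The following is due to Kirchberg \cite{K}; see \cite[Theorem 6.2.7]{BO} for the harder direction.

\begin{fact}\label{kirchberg}
$M$ is embeddable if and only if $\varphi_\theta$ is min-continuous.
\end{fact}

We give $\T^m=(\bb R/2\pi\bb Z)^m$ its Haar probability measure. The next fact is the logarithmic Sobolev inequality for the circle \cite{W}, combined with Gross's tensorization \cite{Gr}. It matters that the constant does not depend on $m$.

\begin{fact}\label{lsi}
If $g$ is a nonzero real function in the Sobolev space $W^{1,2}(\T^m)$, then
\[
\int g^2\log\frac{g^2}{\|g\|_2^2}\leq2\|\nabla g\|_2^2.
\]
\end{fact}

\section{Proof of the main theorem}

For $a\in\F$ we also write $a$ for $(a,1)\in\F\times\F$, and we call a vector \textbf{left invariant} if it is fixed by $\F\times\{1\}$.

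\begin{thm}\label{main}
Let $M$ be a separable II$_1$ factor and let $\theta:\F\to U(M)$ have $\|\cdot\|_2$-dense image. The following are equivalent:
\begin{enumerate}
\item $M$ is embeddable;
\item $\lambda_\theta$ is weakly contained in the permutation representations;
\item $\lambda_\theta$ is weakly contained in the combinatorial representations.
\end{enumerate}
\end{thm}

The first lemma separates the two parties when an almost left invariant vector is available. It is a fibred version of Fell's absorption argument for amenable groups.

\begin{lem}\label{decouple}
Let $\pi$ be a combinatorial representation of $\F\times\F$ on $L^2(Y;\bb C^d)$. Suppose that $\xi\in L^2(Y;\bb C^d)$ and $0\leq e\in L^2(Y)$ satisfy $|\xi|\leq Ce$ pointwise. Then there are a min-continuous representation $\pi'$ and a vector $\xi'$ with $\|\xi'\|=\|\xi\|$ such that, for all $a,b\in\F$,
\[
\big|\langle\pi(a,b)\xi,\xi\rangle-\langle\pi'(a,b)\xi',\xi'\rangle\big|\leq\sqrt2\,C\,\|\xi\|\,\|ae-e\|.
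\]
Here $(ae)(y)=e(a^{-1}y)$.
\end{lem}

\begin{proof}
Let $Y'=\{(y,z):z\in[y]\}$, with the measure $\mu'$ given by
\begin{equation}\label{mtp}
\int H\,d\mu'=\int\sum_{z\in[y]}H(y,z)\,d\mu(y)=\int\sum_{y\in[z]}H(y,z)\,d\mu(z).
\end{equation}
The two expressions agree because the action preserves $\mu$. Let $g=(a,b)$ act on $Y'$ by $g(y,z)=(gy,az)$. Since $z\mapsto az$ is a bijection from $[y]$ onto $[gy]$, this action preserves $\mu'$. Define $\pi'$ on $L^2(Y';\bb C^d)$ by
\[
(\pi'(g)\zeta)(g(y,z))=c(g,y)\zeta(y,z).
\]

We first show that $\pi'$ is min-continuous. Let $J:L^2(Y;\bb C^d)\to L^2(Y';\bb C^d)$ be the isometry onto the functions supported on the diagonal. Then $J\pi(a)=\pi'(a)J$ for $a\in\F$. The translates of the diagonal under $\{1\}\times\F$ cover $Y'$, and every function supported in one such translate is a translate of a function in the range of $J$. So the range of $J$ is cyclic for $\pi'$.

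Consider the unital completely positive map $\Psi$ on $C^*(\F)$ given by $\Psi(b)=J^*\pi'(1,b)J$. The operator $\Psi(b)$ is multiplication by the function equal to $c((1,b),y)$ at the fixed points of $(1,b)$ and to $0$ elsewhere. It also commutes with $\pi(\F\times\{1\})$. Thus $\Psi$ takes values in
\[
B=\big(L^\infty(Y)\otimes M_d(\bb C)\big)\cap\pi(\F\times\{1\})'.
\]
The C*-algebra $B$ is subhomogeneous, hence nuclear. Therefore $x\otimes w\mapsto\pi(x)w$ extends to $C^*(\F)\otimes_{\min}B$. Composing with $\mathrm{id}\otimes\Psi$, we find that $J^*\pi'(\cdot)J$ vanishes on the kernel $I$ of the map from the maximal to the minimal tensor product. As $I$ is an ideal and the range of $J$ is cyclic, $\pi'$ vanishes on $I$.

Next we construct $\xi'$. For $0\leq h\in L^2(Y)$, the restriction of $h$ to $[y]$ lies in $\ell^2([y])$ for almost every $y$, by the assumption on $S$. Let $\widehat h_y$ be this restriction divided by its norm, or $0$ if the restriction vanishes. Put
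\[
\xi'(y,z)=\widehat e_y(z)\,\xi(y).
\]
Since $e(y)>0$ wherever $\xi(y)\neq0$, we have $\|\xi'\|=\|\xi\|$. For $g=(a,b)$ we have $(\pi'(g)\xi')(y,z)=\widehat{(ae)}_y(z)\,(\pi(g)\xi)(y)$, and so
\[
\langle\pi'(g)\xi',\xi'\rangle=\int k(y)\,\langle(\pi(g)\xi)(y),\xi(y)\rangle\,d\mu(y),
\]
where $k(y)=\langle\widehat{(ae)}_y,\widehat e_y\rangle\in[0,1]$.

If $v$ and $w$ are nonzero vectors in a Hilbert space, their normalizations are at distance at most $2\|v-w\|/\|v\|$. Hence, wherever $S(e^2)>0$,
\[
1-k\leq\frac{2S(|ae-e|^2)}{S(e^2)}.
\]
(This also holds on the orbits where $ae$ vanishes, as the right side is then $2$.) Using \eqref{mtp}, we obtain
\[
\int(1-k)^2|\xi|^2\,d\mu\leq2C^2\int_{\{e>0\}} e^2\,\frac{S(|ae-e|^2)}{S(e^2)}\,d\mu\leq2C^2\|ae-e\|^2.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

To find almost invariant vectors we need two lemmas about tori. The first is a form of the small-set expansion that follows from a logarithmic Sobolev inequality. Positivity is essential in it.

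\begin{lem}\label{positive}
Let $\Omega$ be a measure space and let $H:\T^m\to L^2(\Omega)$ take nonnegative values of constant norm $r>0$. Suppose that $H$ is $m^{-1/2}$-Lipschitz in each coordinate. Then
\[
\Big\|\int H(t)\,dt\Big\|^2\geq r^2\exp(-2/r^2).
\]
\end{lem}

\begin{proof}
The range of $H$ is separable, so we may take $\Omega$ to be $\sigma$-finite and regard $H$ as a nonnegative element of $L^2(\T^m\times\Omega)$. Write $g_\omega=H(\cdot,\omega)$. Parseval's identity for difference quotients, together with Fatou's lemma, gives $\sum_{k\in\bb Z^m}k_j^2\|\widehat H(k)\|^2\leq1/m$ for each $j$. Thus almost every $g_\omega$ is in $W^{1,2}(\T^m)$, and
\[
\int\|\nabla g_\omega\|_2^2\,d\omega\leq1,\qquad\int\|g_\omega\|_2^2\,d\omega=r^2.
\]

Let $0\leq g\in W^{1,2}(\T^m)$ be nonzero, and let $\nu$ be the probability measure with density $g^2/\|g\|_2^2$. By Jensen's inequality and Fact \ref{lsi},
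\[
\frac{\int g}{\|g\|_2}=\int\frac{\|g\|_2}{g}\,d\nu\geq\exp\Big(-\frac12\int\log\frac{g^2}{\|g\|_2^2}\,d\nu\Big)\geq\exp\Big(-\frac{\|\nabla g\|_2^2}{\|g\|_2^2}\Big).
\]
Consequently
\[
\Big\|\int H(t)\,dt\Big\|^2\geq\int_{\{g_\omega\neq0\}}\|g_\omega\|_2^2\exp\Big(-\frac{2\|\nabla g_\omega\|_2^2}{\|g_\omega\|_2^2}\Big)\,d\omega.
\]
Now apply Jensen's inequality for the probability measure $r^{-2}\|g_\omega\|_2^2\,d\omega$.
\end{proof}

Let $M$ be a II$_1$ factor. For each $m$, fix orthogonal projections $p_1,\ldots,p_m$ of trace $1/m$ in $M$ and put
\[
v_m(t)=\sum_{j=1}^m\exp(it_j)\,p_j,\qquad t\in\T^m.
\]
The map $v_m:\T^m\to U(M)$ is a homomorphism, and it is $m^{-1/2}$-Lipschitz in each coordinate for $\|\cdot\|_2$.

\begin{lem}\label{haar}
Let $\psi:U(M)\to\bb R$ be bounded, $\|\cdot\|_2$-continuous and invariant under conjugation. Then there is a number $\gamma$ such that, for every $w\in U(M)$,
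\[
\lim_{m\to\infty}\int\psi(v_m(t)w)\,dt=\gamma.
\]
\end{lem}

\begin{proof}
Fix a Haar unitary $v\in M$ and put $\gamma=\psi(v)$. Suppose that $u_n$ are unitaries with $\tau(u_n^k)\to0$ for every $k\geq1$. If the circle is divided into finitely many short arcs, then the traces of the corresponding spectral projections of $u_n$ converge to those for $v$. Since $M$ is a factor, suitable conjugates of the $u_n$ converge to $v$ in $\|\cdot\|_2$, and so $\psi(u_n)\to\gamma$.

It therefore suffices to show that, for each $k\geq1$, the function $g(t)=\tau((v_m(t)w)^k)$ tends to $0$ in $L^2(\T^m)$ as $m\to\infty$. Adding $s$ to every coordinate of $t$ multiplies $g$ by $\exp(iks)$, so $g$ has mean zero. Moreover,
\[
|\partial_jg(t)|=k\,\big|\tau\big(p_j(v_m(t)w)^k\big)\big|\leq k/m.
\]
The Poincar\'e inequality on $\T^m$ now gives $\|g\|_2^2\leq k^2/m$.
\end{proof}

The next proposition is the heart of the proof. Its spirit is that of the theorem of Glasner, Tsirelson and Weiss \cite{GTW} that concentration of measure prevents a group from moving points.

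\begin{prop}\label{dominate}
Let $M$ and $\theta$ be as in Theorem \ref{main}. Let $\F\times\F$ act on a real space $L^2(\Omega)$ by linear isometries that preserve the lattice operations. Suppose that $f\geq0$ satisfies
\begin{equation}\label{hyp}
(a,a)f=f,\qquad\|af-a'f\|\leq\|\theta(a)-\theta(a')\|_2\qquad(a,a'\in\F).
\end{equation}
Then there is a left invariant $e\geq0$ such that $\|(f-Ce)_+\|\to0$ as $C\to\infty$.
\end{prop}

\begin{proof}
Let $P$ be the orthogonal projection onto the left invariant vectors. For every $h$, the vector $Ph$ lies in the closed convex hull of $\{ah:a\in\F\}$, so $P$ preserves positivity. Since $\F\times\{1\}$ is a normal subgroup, $P$ commutes with the action. Thus $e=Pf$ is nonnegative and is fixed by every $(a,1)$ and every $(a,a)$. Put
\[
f_0=f\cdot1_{\{e=0\}}=\lim_{C\to\infty}(f-Ce)_+.
\]
We must show that $f_0=0$.

The map $h\mapsto(h-Ce)_+$ is $1$-Lipschitz and commutes with every $(a,1)$ and $(a,a)$. Hence $f_0$ also satisfies \eqref{hyp}. Moreover $0\leq Pf_0\leq e$, so
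\[
\|Pf_0\|^2=\langle Pf_0,f_0\rangle\leq\langle e,f_0\rangle=0.
\]

By \eqref{hyp}, the rule $\theta(a)\mapsto af_0$ is well defined and extends to a $1$-Lipschitz map $\Phi:U(M)\to L^2(\Omega)$. Its values are nonnegative and have norm $\|f_0\|$. Put $\psi(u)=\langle\Phi(u),f_0\rangle$. Then
\[
\langle\Phi(u),\Phi(w)\rangle=\psi(w^*u),\qquad\psi(wuw^*)=\psi(u).
\]
Indeed, by density it is enough to check these identities on $\theta(\F)$. There the first is clear, and the second follows from $(a,a)f_0=f_0$ and $(aba^{-1},1)=(a,a)(b,1)(a,a)^{-1}$.

Let $\gamma$ be given by Lemma \ref{haar}, and set $z_m=\int\Phi(v_m(t))\,dt$. Then
\[
\|z_m\|^2=\int\psi(v_m(t))\,dt\to\gamma,\qquad\langle z_m,\Phi(w)\rangle=\int\psi(v_m(t)w^*)\,dt\to\gamma
\]
for every $w\in U(M)$. As the $z_m$ are bounded, $\langle z_m,h\rangle\to\gamma$ for every $h$ in the closed convex hull of the range of $\Phi$. That hull contains $Pf_0=0$. Hence $\gamma=0$ and $\|z_m\|\to0$.

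If $r=\|f_0\|$ were positive, then Lemma \ref{positive} applied to $\Phi\circ v_m$ would give $\|z_m\|^2\geq r^2\exp(-2/r^2)$ for all $m$. So $f_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fact \ref{kirchberg} and \eqref{chain} give (1)$\Rightarrow$(2)$\Rightarrow$(3).

Assume (3). Since $M$ is a factor, $\lambda_\theta$ is irreducible and $\varphi_\theta$ is pure. By \cite[\S3.4]{Dix}, there are combinatorial representations $\pi_n$, on spaces $L^2(Y_n;\bb C^{d_n})$, and unit vectors $\xi_n$ such that
\[
\langle\pi_n(g)\xi_n,\xi_n\rangle\to\varphi_\theta(g)\qquad(g\in\F\times\F).
\]
Let $f_n=|\xi_n|\in L^2(Y_n)$ be the pointwise norm of $\xi_n$. The cocycles are unitary, so $|\pi_n(g)\xi_n|$ is the translate $gf_n$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\bb N$. The ultraproduct of the real spaces $L^2(Y_n)$ is a Banach lattice in which the square of the norm is additive on disjoint elements. By Kakutani's theorem \cite[Theorem 1.b.2]{LT}, it is lattice isometric to a space $L^2(\Omega)$. The group $\F\times\F$ acts on it by lattice isometries. The class $f$ of $(f_n)$ satisfies
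\[
\|gf-hf\|\leq\lim_n\|\pi_n(g)\xi_n-\pi_n(h)\xi_n\|=\|\lambda_\theta(g)1-\lambda_\theta(h)1\|_2
\]
for all $g,h\in\F\times\F$. In particular, \eqref{hyp} holds. Let $e$ be given by Proposition \ref{dominate}, and represent it by functions $e_n\geq0$. Then $\lim_{\mathcal U}\|ae_n-e_n\|=0$ for every $a\in\F$.

For $C>0$, put $\xi_n^C=\xi_n\cdot1_{\{f_n\leq2Ce_n\}}$ and
\[
\varphi^C(x)=\lim_{\mathcal U}\langle\pi_n(x)\xi_n^C,\xi_n^C\rangle,\qquad x\in\bb C[\F\times\F].
\]
By Lemma \ref{decouple}, $\varphi^C$ is a pointwise limit of min-continuous positive functionals of norm at most $1$. Hence $|\varphi^C(x)|\leq\|x\|_{\min}$. On the set where $f_n>2Ce_n$ we have $f_n\leq2(f_n-Ce_n)_+$, and therefore
\[
\lim_{\mathcal U}\|\xi_n-\xi_n^C\|\leq2\|(f-Ce)_+\|.
\]
The right side tends to $0$ as $C\to\infty$, so $\varphi^C\to\varphi_\theta$ pointwise. Thus $\varphi_\theta$ is min-continuous, and $M$ is embeddable by Fact \ref{kirchberg}.
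\end{proof}

\begin{cor}\label{f2}
There is a unitary representation of $\F_2\times\F_2$ that is not weakly contained in the combinatorial representations. In particular, it is not weakly contained in any permutation representation.
\end{cor}

\begin{proof}
By \cite{MIP}, there is a separable II$_1$ factor $M$ that is not embeddable. Choose $\theta:\F\to U(M)$ with dense image and regard $\F$ as a subgroup of $\F_2$. Let $\sigma$ be induced from $\lambda_\theta$ to $\F_2\times\F_2$. The restriction of $\sigma$ to $\F\times\F$ contains $\lambda_\theta$. If $\sigma$ were weakly contained in the combinatorial representations, then by Example \ref{examples}(3) so would be $\lambda_\theta$. This contradicts Theorem \ref{main}.
\end{proof}

\section{A reformulation in terms of universal sentences}

Let $x=\sum x_{a,b}\,(a,b)\in\bb Q(i)[\F\times\F]$ involve only the first $n$ generators of $\F$. For a tracial von Neumann algebra $M$, put
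\[
s_x^M=\sup_{u\in U(M)^n}\Big|\sum_{a,b}x_{a,b}\,\tau\big(a(u)b(u)^*\big)\Big|,
\]
where $a(u)$ is the word $a$ evaluated at $u$. The unitaries of $M$ are exactly the elements $\exp(i\pi(y+y^*)/2)$ with $\|y\|\leq1$. Using Taylor polynomials, we can therefore compute from $x$ and $k\geq1$ a restricted universal sentence $\sigma_{x,k}$, in the sense of \cite{GH}, such that $|\sigma_{x,k}^M-s_x^M|\leq1/k$ for all $M$.

\begin{thm}\label{axioms}
Let $\alpha$ be a function on $\bb Q(i)[\F\times\F]$ with $\|x\|_{\min}\leq\alpha(x)\leq\|x\|_\comb$, for example $\alpha(x)=\|x\|_\perm$. A II$_1$ factor $M$ is a model of the universal theory of $\R$ if and only if $s_x^M\leq\alpha(x)$ for all $x$.
\end{thm}

\begin{proof}
The models of the universal theory of $\R$ are the embeddable algebras. Both conditions are unchanged on passing to an elementary substructure, so we may assume that $M$ is separable.

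If $M$ is embeddable, then Fact \ref{kirchberg}, applied to the subalgebra generated by each tuple $u$, gives $s_x^M\leq\|x\|_{\min}$. Conversely, suppose that the inequalities hold, and choose $\theta:\F\to U(M)$ with dense image. Then $|\varphi_\theta(x)|\leq\|x\|_\comb$ for all $x$ with coefficients in $\bb Q(i)$, hence for all $x$. By Theorem \ref{main}, $M$ is embeddable.
\end{proof}

We use the following result from \cite[Section 5]{GH}.

\begin{fact}\label{rep}
No effectively enumerable subset of the theory of $\R$ has only embeddable models.
\end{fact}

Call a real function $\alpha$ \textbf{computable from above} if the set of pairs $(x,r)$ with $r\in\bb Q$ and $\alpha(x)<r$ is effectively enumerable. Fritz, Netzer and Thom \cite{FNT} showed that $\|\cdot\|_{\max}$ has this property.

\begin{cor}
No function $\alpha$ on $\bb Q(i)[\F_2\times\F_2]$ satisfying $\|x\|_{\min}\leq\alpha(x)\leq\|x\|_\comb$ is computable from above. In particular, $\|\cdot\|_\perm$ is not.
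\end{cor}

\begin{proof}
Fix a computable embedding of $\F$ into $\F_2$. The minimal norm of an element of $\bb C[\F\times\F]$ is the same in both groups. Its combinatorial norm in the larger group is at most that in the smaller one, by Example \ref{examples}(3). So the restriction of $\alpha$ satisfies the hypothesis of Theorem \ref{axioms}.

Let $T$ consist of the axioms for II$_1$ factors and the conditions $\sigma_{x,k}\leq r+1/k$, for all $x\in\bb Q(i)[\F\times\F]$, all $k\geq1$ and all rational $r>\alpha(x)$. By Theorem \ref{axioms}, $\R$ is a model of $T$ and every model of $T$ is embeddable. If $\alpha$ were computable from above, then $T$ would be effectively enumerable, contradicting Fact \ref{rep}.
\end{proof}

\section{A general perspective on induced representations}

\begin{defn}
A representation of $G$ is \textbf{block monomial} if its Hilbert space is an orthogonal sum of finite-dimensional subspaces that are permuted by $G$. A representation is \textbf{elementary} if it is weakly contained in a block monomial representation.
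\end{defn}

The block monomial representations are exactly the direct sums of representations induced from finite-dimensional representations of subgroups. Direct sums, tensor products, induction and pullback along homomorphisms preserve this class, and they respect weak containment. So anything built from finite-dimensional representations by these operations and by weak limits is elementary. All representations of amenable groups are elementary by Hulanicki's theorem, and so are all representations of free groups by \cite{LS}.

\begin{thm}\label{elementary}
If $G$ contains $\F_2\times\F_2$, then $G$ has a representation that is not elementary.
\end{thm}

\begin{proof}
By Example \ref{examples}(1), the representation $\sigma$ of Corollary \ref{f2} is not elementary. Induce it to $G$. The restriction of the result to $\F_2\times\F_2$ contains $\sigma$, and restrictions of elementary representations are elementary.
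\end{proof}

This applies to $\mathrm{SL}_n(\bb Z)$ for $n\geq4$, which contains $\mathrm{SL}_2(\bb Z)\times\mathrm{SL}_2(\bb Z)$. The conclusion can also hold without commuting free subgroups.

\begin{cor}
Some hyperbolic group has a representation that is not elementary.
\end{cor}

\begin{proof}
By the Rips construction of Belegradek and Osin \cite{BeO}, there are a hyperbolic group $G$ and a surjection $q:G\to\F_2\times\F_2$ whose kernel $N$ has property (T). Let $\sigma$ be a representation of $\F_2\times\F_2$ that is not elementary. Suppose that $\sigma\circ q$ is weakly contained in a block monomial representation $\pi$.

Let $p\in C^*(N)\subseteq C^*(G)$ be the Kazhdan projection, and let $\pi^N$ be the representation of $\F_2\times\F_2$ on the $N$-fixed vectors of $\pi$. For $x\in\bb C[G]$,
\[
\|\sigma(q(x))\|=\|(\sigma\circ q)(xp)\|\leq\|\pi(xp)\|=\|\pi^N(q(x))\|.
\]
So $\sigma$ is weakly contained in $\pi^N$.

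For each $N$-orbit of blocks of $\pi$, consider the $N$-fixed vectors in the sum of these blocks. Such a vector is determined by its component in one block, so they form a finite-dimensional space. These spaces are permuted by $G$, and their orthogonal sum is the space of $\pi^N$. Thus $\pi^N$ is block monomial, a contradiction.
\end{proof}

\section{An application to ergodic theory}

An \textbf{affine action} of $G$ is an action on a compact metrizable group $K$, equipped with Haar measure, in which every element acts by a continuous automorphism followed by a translation. Algebraic actions, translation actions on compact groups and the generalized Bernoulli shifts $\T^Y$ are examples. We refer to \cite{Ke} for weak containment of actions and for Gaussian actions.

\begin{cor}
If $G$ contains $\F_2\times\F_2$, then $G$ has a probability-measure-preserving action that is not weakly contained in any affine action.
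\end{cor}

\begin{proof}
An affine action permutes the Peter--Weyl summands of $L^2(K)$, so its Koopman representation is block monomial. Weak containment of actions implies weak containment of their Koopman representations \cite[Section 10]{Ke}. Now take the Gaussian action associated with the representation $\sigma$ from Theorem \ref{elementary}. Its Koopman representation contains $\sigma$, so it is not elementary.
\end{proof}

\section{Kirchberg's conjecture and group factors revisited}

Kirchberg conjectured that $C^*(\F_2)\odot C^*(\F_2)$ carries only one C*-norm. Permutations supply a natural norm that differs from both extremes.

\begin{cor}
On $\bb C[\F_2\times\F_2]$, the norms $\|\cdot\|_{\min}$, $\|\cdot\|_\perm$ and $\|\cdot\|_{\max}$ are pairwise distinct.
\end{cor}

\begin{proof}
Corollary \ref{f2} separates the last two. By \cite{ALT}, there is a countable group $\Gamma$ such that $L(\Gamma)$ is not embeddable. For a surjection $\theta:\F\to\Gamma$, the representation $\lambda_\theta$ on $\ell^2(\Gamma)$ is a permutation representation. By Fact \ref{kirchberg}, it is not min-continuous. Inducing it to $\F_2\times\F_2$ gives a permutation representation that is not min-continuous. Now use \eqref{chain}.
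\end{proof}

This example also shows that the density of $\theta(\F)$ in Theorem \ref{main} cannot be weakened to the requirement that $\theta(\F)$ generate $M$.

Finally, we spell out what the theorem says about approximation by group algebras. Call a unitary in $M_k(L(\Gamma))$ \textbf{monomial} if each row and each column has exactly one nonzero entry, and that entry is a scalar multiple of a group element.

\begin{cor}
Let $M$ and $\theta$ be as in Theorem \ref{main}. Suppose that there are countable groups $\Gamma_n$, homomorphisms $\theta_n$ from $\F$ to the monomial unitaries of $M_{k_n}(L(\Gamma_n))$, and nonzero projections $q_n\in M_{k_n}(L(\Gamma_n))$ such that, for all $a\in\F$,
\[
\frac{\|[\theta_n(a),q_n]\|_2}{\|q_n\|_2}\to0\qquad\text{and}\qquad\frac{\tau(\theta_n(a)q_n)}{\tau(q_n)}\to\tau(\theta(a)).
\]
Then $M$ is embeddable.
\end{cor}

\begin{proof}
The representation $(a,b)\cdot x=\theta_n(a)x\theta_n(b)^*$ on $L^2(M_{k_n}(L(\Gamma_n)))$ permutes the standard orthogonal basis up to scalars, so it is combinatorial. By the hypotheses, the vector states given by $q_n/\|q_n\|_2$ converge to $\varphi_\theta$. Apply Theorem \ref{main}.
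\end{proof}

An arbitrary embedding of $M$ into an ultrapower of $L(\Gamma)$ represents unitaries by linear combinations of group elements. Taking absolute values does not intertwine these with any action, so our argument does not apply to them. Whether some group factor is locally universal is therefore left open.

\end{document}
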